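# Short Proofs of Generic Hardness for Primitive Positive Formula Comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bova, Chen, and Valeriote proved two hardness theorems for equivalence and containment of primitive positive formulas over a fixed finite structure. Both problems are $\Pi_2^p$-hard when the variety of the structure admits the unary type, and both are coNP-hard when this variety is not congruence modular. We give short proofs of the two theorems by a common method. The first formula of each instance is chosen to define the relation generated by the Boolean cube in a free algebra, so that containment needs to be checked only on the cube.

## 1 Introduction

**Overview.** Fix a finite relational structure $\mathbf B$. Given two primitive positive (pp) formulas with the same free variables, one can ask whether they define the same relation over $\mathbf B$ (*equivalence*), or whether the first relation is a subset of the second (*containment*). Bova, Chen, and Valeriote [5] related the complexity of these questions to the variety $\mathcal V$ generated by the polymorphism algebra of $\mathbf B$. Their main results, Theorems 5 and 11 of [5], are as follows.

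- If $\mathcal V$ admits the unary type, then both problems are $\Pi_2^p$-hard.
- If $\mathcal V$ is not congruence modular, then both problems are coNP-hard.

They obtained matching upper bounds under two conjectures, which have since been proved, one by Bulatov [6] and Zhuk [21] and the other by Barto [1]. This paper gives new proofs of the two hardness theorems, with no additional hypothesis on $\mathbf B$.

**Our proofs.** The reductions in [5] carry a *pair* of formulas from one structure to another, and so they must account for every satisfying assignment of a translated formula. For the unary type, this is done with an algebra having two-element traces, the theory of multitraces, and the Boolean classification of [4]. For non-modularity, it is done by analyzing the four-generated free algebra through a family of "pentagons", and then passing through lattice inequalities [14] and a two-sorted entailment problem. The pentagons have been used again in later work [8], and we know of no other proof of either theorem.

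We avoid describing satisfying assignments at all. Consider the free algebra of $\mathcal V$ on two generators $0,1$, and let the first formula define the relation generated by $\{0,1\}^n$. This relation is contained in a pp-definable relation exactly when its generators are (Lemma 1). So the free variables of the second formula take only Boolean values, and we can reduce directly from $\forall\exists$-3SAT (Section 3) and from DNF tautology (Section 4). Yes instances have Boolean witnesses. For no instances, we round witnesses in the free algebra to $\{0,1\}$, using a map that is read off from the hypothesis on $\mathcal V$ (Lemmas 2 and 3).

Several ingredients are borrowed. Relations generated by a cube, and their definition by projections of bounded arity, occur in [5] as side constraints. The relations $S_0,S_1$ of Section 4 are two-element versions of a ternary relation used there. Checking a universal quantifier on a generating set is an idea from Chen's work on quantified constraints [7]. Free structures and their colorings were developed by Sequeira [18], by Barto, Opršal, and Pinsker [2], and by Opršal [17], who characterizes non-modularity by a coloring. Lemma 2 is the standard argument that the unary type excludes nontrivial idempotent Maltsev conditions; compare [13, Chapter 9]. Lemma 3 adapts the arguments of Day [9] and Gumm [12], and is close to the criteria for modularity of Nation [16] and of Dent, Kearnes, and Szendrei [10]. Our contribution is the pair of reductions, which need only these elementary facts. All three lemmas are proved in full.

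Apart from the hardness of the two propositional problems, the hardness proofs quote only the Galois correspondence (Theorem 1) and the basic properties of minimal sets that enter the definition of the unary type (Fact 1). Together with the known upper bounds (Theorems 3 and 5), they give the trichotomy proposed in [5]: **both problems are in P if $\mathcal V$ is congruence modular, are $\Pi_2^p$-complete if $\mathcal V$ admits the unary type, and are coNP-complete otherwise.**

## 2 Preliminaries

Structures have finite universes and finite signatures. A *pp-formula* is built from atomic formulas, including equalities, by conjunction and existential quantification. Reductions are polynomial-time many-one reductions.

**Definition 1.** *Let $\mathbf B$ be a structure. An instance of $\mathsf{PPCON}(\mathbf B)$ or of $\mathsf{PPEQ}(\mathbf B)$ is a pair $(\phi,\psi)$ of pp-formulas with the same free variables. The first problem asks whether every assignment satisfying $\phi$ in $\mathbf B$ satisfies $\psi$. The second asks whether $\phi$ and $\psi$ have the same satisfying assignments in $\mathbf B$.*

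Both problems lie in $\Pi_2^p$, since evaluating a pp-formula is in NP. The map $(\phi,\psi)\mapsto(\phi,\phi\wedge\psi)$ reduces $\mathsf{PPCON}(\mathbf B)$ to $\mathsf{PPEQ}(\mathbf B)$.

A *polymorphism* of $\mathbf B$ is an operation on $B$ that preserves every relation of $\mathbf B$ when applied coordinatewise. Let $\mathbb A_{\mathbf B}$ be the algebra on $B$ whose operations are all the polymorphisms, and let $\mathcal V(\mathbb A_{\mathbf B})$ be the variety it generates. A polymorphism $t$ has an interpretation $t^{\mathbb A}$ in each $\mathbb A\in\mathcal V(\mathbb A_{\mathbf B})$, and identities that hold on $B$ hold in $\mathbb A$. We call $t$ *idempotent* if $t(x,\dots,x)=x$ holds. A relation on $A$ is *compatible* if it is preserved by the operations of $\mathbb A$. A *polynomial* of $\mathbb A$ is an operation composed from these operations, projections, and constants.

**Theorem 1** (Geiger [11]; Bodnarchuk et al. [3]). *A nonempty relation on $B$ is pp-definable over $\mathbf B$ if and only if it is preserved by all polymorphisms of $\mathbf B$.*

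We assume $|B|\ge2$, as otherwise neither hardness theorem applies. Let $F$ be the set of binary polymorphisms of $\mathbf B$. It is the universe of a subalgebra $\mathbb F$ of $\mathbb A_{\mathbf B}^{B^2}$, on which polymorphisms act by composition. We denote the first and second binary projections by $0$ and $1$, so that $\{0,1\}\subseteq F$. An equation $f=t(s_1,\dots,s_k)$ in $\mathbb F$, with $s_1,\dots,s_k\in\{0,1\}$, is an identity between polymorphisms. It therefore implies

$$f^{\mathbb A}(c_0,c_1)=t^{\mathbb A}(c_{s_1},\dots,c_{s_k})\qquad\text{for all }\mathbb A\in\mathcal V(\mathbb A_{\mathbf B})\text{ and }c_0,c_1\in A. \tag{1}$$

For a nonempty relation $R\subseteq\{0,1\}^r$, let $\langle R\rangle$ be the subuniverse of $\mathbb F^r$ generated by $R$. Its members are the tuples $t(\mathbf r_1,\dots,\mathbf r_k)$, where $t$ is a polymorphism and $\mathbf r_1,\dots,\mathbf r_k\in R$.

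Let $\mathbf C$ be the structure on $\{0,1\}$ having all nonempty relations of arity at most four. Let $\mathbf F$ be the structure on $F$, over the same signature, in which each such $R$ is replaced by $\langle R\rangle$. Since $R\subseteq\langle R\rangle$, an assignment that satisfies a pp-formula in $\mathbf C$ also satisfies it in $\mathbf F$. Both hardness proofs go through the following problem.

**Problem:** $\mathsf{CUBE}(\mathbf B)$
**Instance:** A pp-formula $\psi(x_1,\dots,x_n)$ over the signature of $\mathbf C$, with $n\ge1$.
**Question:** Does every tuple in $\{0,1\}^n$ satisfy $\psi$ in $\mathbf F$?

**Lemma 1.** *$\mathsf{CUBE}(\mathbf B)$ reduces to $\mathsf{PPCON}(\mathbf B)$, and hence to $\mathsf{PPEQ}(\mathbf B)$.*

*Proof.* Put $E_n=\langle\{0,1\}^n\rangle$. The relations of $\mathbf F$ are compatible with $\mathbb F$, so the relation that $\psi$ defines in $\mathbf F$ is a subuniverse of $\mathbb F^n$. It therefore contains $\{0,1\}^n$ if and only if it contains $E_n$.

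Let $M=|F|$. We claim that $E_n$ is defined by the formula

$$\phi_n(x_1,\dots,x_n)=\bigwedge_{1\le i_1,\dots,i_M\le n}E_M(x_{i_1},\dots,x_{i_M}),$$

which has $n^M$ atoms. A map $F^p\to F^q$ of the form $(f_1,\dots,f_p)\mapsto(f_{j_1},\dots,f_{j_q})$ is a homomorphism that sends $\{0,1\}^p$ into $\{0,1\}^q$, so it sends $E_p$ into $E_q$. Hence every tuple in $E_n$ satisfies $\phi_n$. Conversely, suppose that $(f_1,\dots,f_n)$ satisfies $\phi_n$. It has at most $M$ distinct entries, so some tuple $(f_{i_1},\dots,f_{i_M})$ lists all of them. This tuple lies in $E_M$, and $(f_1,\dots,f_n)$ is its image under a map of the above form. Thus $(f_1,\dots,f_n)\in E_n$.

So $\psi$ is a yes instance if and only if $\phi_n$ is contained in $\psi$ over $F$. It remains to rewrite these formulas over $\mathbf B$. Regard $F$ as a subset of $B^d$, where $d=|B|^2$. Then $F$, $E_M$, and the relations of $\mathbf F$ become finitely many relations on $B$ that are preserved by all polymorphisms. By Theorem 1, we may fix a pp-definition of each. In $\phi_n$ and $\psi$, replace every variable by a block of $d$ variables constrained to lie in $F$, and replace every atom by its definition, reading equalities coordinatewise. This takes polynomial time, and the new formulas define the same two relations. □

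## 3 Unary Type

**Theorem 2** ([5, Theorem 5]). *For every finite structure $\mathbf B$ such that $\mathcal V(\mathbb A_{\mathbf B})$ admits the unary type, $\mathsf{PPCON}(\mathbf B)$ and $\mathsf{PPEQ}(\mathbf B)$ are $\Pi_2^p$-hard.*

The complementary upper bound, conditional in [5], now holds outright.

**Theorem 3.** *If $\mathcal V(\mathbb A_{\mathbf B})$ omits the unary type, then both problems are in coNP.*

*Proof.* Under this hypothesis, $\mathbf B$ has an idempotent weak near-unanimity polymorphism [15]. It is also a polymorphism of the expansion of $\mathbf B$ by all singleton unary relations. A finite structure with such a polymorphism has a polynomial-time constraint satisfaction problem [6, 21]. So pp-formulas over $\mathbf B$ can be evaluated in polynomial time, and a separating assignment certifies a no instance. □

To prove Theorem 2, we construct a rounding map (Section 3.1) and then give the reduction (Section 3.2).

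### 3.1 Algebra

A variety *admits the unary type* if one of its finite algebras has a covering pair of congruences of type 1. We use only the following; see [13, Theorem 2.8 and Chapters 4–5].

**Fact 1.** *Let $\alpha\prec\beta$ be a covering pair of type 1 in a finite algebra $\mathbb A$. Let $U$ be an $(\alpha,\beta)$-minimal set and let $N\subseteq U$ be a trace. Then:*

1. *$U=e(A)$ for a unary polynomial $e$ that fixes $U$ pointwise.*
2. *$N$ is the intersection of $U$ with a $\beta$-class, and $N$ meets at least two $\alpha$-classes.*
3. *A polynomial that maps $N^k$ into $N$ induces on $N/\alpha$ an operation that depends on at most one variable.*

Item 1 is a basic property of minimal sets, item 2 is the definition of a trace, and item 3 comes from the definition of type 1.

**Lemma 2.** *Suppose that $\mathcal V(\mathbb A_{\mathbf B})$ admits the unary type. There is a map $\xi\colon F\to\{0,1\}$, fixing $0$ and $1$, such that every idempotent $k$-ary polymorphism $t$ has an index $i$ with*

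$$\xi(t(s_1,\dots,s_k))=s_i\qquad\text{for all }s_1,\dots,s_k\in\{0,1\}.$$

*Proof.* Take $\mathbb A\in\mathcal V(\mathbb A_{\mathbf B})$ and $\alpha,\beta,U,N,e$ as in Fact 1, and choose $c_0,c_1\in N$ that are not $\alpha$-related. Set $\xi(f)=0$ if $e(f^{\mathbb A}(c_0,c_1))\mathrel\alpha c_0$, and $\xi(f)=1$ otherwise. This map fixes $0$ and $1$.

Let $t$ be idempotent and put $p=e\circ t^{\mathbb A}$. For $u_1,\dots,u_k\in N$, the element $p(u_1,\dots,u_k)$ lies in $U$ and is $\beta$-related to $p(u_1,\dots,u_1)=u_1$. So it lies in $N$. By item 3, there is an index $i$ such that

$$p(u_1,\dots,u_k)\mathrel\alpha p(u_i,\dots,u_i)=u_i\qquad\text{for all }u_1,\dots,u_k\in N.$$

For $f=t(s_1,\dots,s_k)$, equation (1) now gives $e(f^{\mathbb A}(c_0,c_1))=p(c_{s_1},\dots,c_{s_k})\mathrel\alpha c_{s_i}$. Hence $\xi(f)=s_i$. □

### 3.2 Reduction

*Proof (Theorem 2).* It is $\Pi_2^p$-hard [19, 20] to decide the truth of a quantified Boolean sentence

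$$\Phi=\forall x_1\dots\forall x_n\,\exists y_1\dots\exists y_l\ (K_1\wedge\dots\wedge K_m),$$

where each $K_j$ is a disjunction of three literals. By Lemma 1, it suffices to reduce this problem to $\mathsf{CUBE}(\mathbf B)$. Let $\mathbf v_j$ be the triple of variables of $K_j$. Let $R_j\subseteq\{0,1\}^4$ consist of the tuples whose last three entries satisfy $K_j$, the first entry being arbitrary. With a new variable $w$, put

$$\psi(w,x_1,\dots,x_n)=\exists y_1\dots\exists y_l\ \bigwedge_{j=1}^m R_j(w,\mathbf v_j).$$

If $\Phi$ is true, then every Boolean tuple satisfies $\psi$ in $\mathbf C$, and hence in $\mathbf F$.

Conversely, suppose that every Boolean tuple satisfies $\psi$ in $\mathbf F$. Take any Boolean values for $x_1,\dots,x_n$ and set $w=0$. Extend this to an $F$-valued assignment $g$ that satisfies all atoms of $\psi$. For each $j$, we can write

$$(0,g(\mathbf v_j))=t(\mathbf r_1,\dots,\mathbf r_k)\qquad\text{with }\mathbf r_1,\dots,\mathbf r_k\in R_j$$

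for some polymorphism $t$. In the first coordinate, equation (1) with $c_0=c_1$ shows that $t$ is idempotent. By Lemma 2, applying $\xi$ to each entry of this tuple yields one of the $\mathbf r_i$, which lies in $R_j$. Thus $\xi\circ g$ satisfies every clause. It agrees with the chosen values of $x_1,\dots,x_n$, so $\Phi$ is true. □

## 4 Non-Congruence Modularity

A variety is *congruence modular* if, in each of its algebras, all congruences $\alpha,\beta,\gamma$ with $\alpha\le\beta$ satisfy $\beta\wedge(\alpha\vee\gamma)=\alpha\vee(\beta\wedge\gamma)$.

**Theorem 4** ([5, Theorem 11]). *For every finite structure $\mathbf B$ such that $\mathcal V(\mathbb A_{\mathbf B})$ is not congruence modular, $\mathsf{PPCON}(\mathbf B)$ and $\mathsf{PPEQ}(\mathbf B)$ are coNP-hard.*

Again, the complementary upper bound no longer depends on a conjecture.

**Theorem 5.** *If $\mathcal V(\mathbb A_{\mathbf B})$ is congruence modular, then both problems are in P.*

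*Proof.* Barto [1] proved that, for a finite structure with finitely many relations, this hypothesis implies that $\mathbb A_{\mathbf B}$ has few subpowers. In that case both problems are in P by [4, Theorem 7]. □

The proof of Theorem 4 has the same two steps as that of Theorem 2.

### 4.1 Algebra

For $\varepsilon\in\{0,1\}$, define

$$S_\varepsilon=\{(p,u,v)\in\{0,1\}^3\mid p\ne\varepsilon\ \text{ or }\ u=v\}.$$

One may think of $S_\varepsilon$ as a switch that joins $u$ to $v$ when $p=\varepsilon$. The next lemma says that such switches cannot join $0$ to $1$ in $\mathbf F$.

**Lemma 3.** *Suppose that $\mathcal V(\mathbb A_{\mathbf B})$ is not congruence modular. There is a map $\xi\colon F\to\{0,1\}$, fixing $0$ and $1$, such that $\xi(f)=\xi(f')$ whenever $\varepsilon\in\{0,1\}$ and $(\varepsilon,f,f')\in\langle S_\varepsilon\rangle$.*

*Proof.* Take $\mathbb A\in\mathcal V(\mathbb A_{\mathbf B})$ with congruences $\alpha\le\beta$ and $\gamma$ that violate the modular law. After replacing $\alpha$ by $\alpha\vee(\beta\wedge\gamma)$, we have

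$$\beta\wedge\gamma\le\alpha\le\beta\qquad\text{and}\qquad\beta\wedge(\alpha\vee\gamma)\not\le\alpha.$$

Put $\Lambda_0=\gamma$ and $\Lambda_{j+1}=\Lambda_j\circ\alpha\circ\Lambda_j$. These relations are reflexive, symmetric, and compatible, and their union is $\alpha\vee\gamma$. The inclusion $\beta\cap\Lambda_j\subseteq\alpha$ holds for $j=0$ but not for all $j$. So, for some $\Lambda=\Lambda_j$, it holds for $\Lambda$ and fails for $\Lambda\circ\alpha\circ\Lambda$. That is, there are $c_0,c_1,a_0,a_1\in A$ with

$$\beta\cap\Lambda\subseteq\alpha,\qquad(c_0,c_1)\in\beta\setminus\alpha,\qquad c_0\mathrel\Lambda a_0\mathrel\alpha a_1\mathrel\Lambda c_1. \tag{2}$$

Set $\xi(f)=0$ if $f^{\mathbb A}(c_0,c_1)\mathrel\alpha c_0$, and $\xi(f)=1$ otherwise. This map fixes $0$ and $1$.

Now let $(\varepsilon,f,f')=t(\mathbf r_1,\dots,\mathbf r_k)$, where $\mathbf r_i=(p_i,u_i,v_i)\in S_\varepsilon$. Permuting the arguments of $t$, we may assume that $p_i=\varepsilon$ exactly when $i\le h$. Then $u_i=v_i$ for $i\le h$. Moreover, equation (1) in the first coordinate gives

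$$t^{\mathbb A}(\underbrace{x,\dots,x}_{h},y,\dots,y)=x\qquad\text{for all }x,y\in A. \tag{3}$$

Consider the polynomial $q(z_{h+1},\dots,z_k)=t^{\mathbb A}(c_{u_1},\dots,c_{u_h},z_{h+1},\dots,z_k)$. Write $\mathbf c_u=(c_{u_{h+1}},\dots,c_{u_k})$, and define $\mathbf c_v,\mathbf a_u,\mathbf a_v$ in the same way. Polynomials preserve $\Lambda$ and $\alpha$, and $\Lambda$ is symmetric. So (1) and (2) give

$$f^{\mathbb A}(c_0,c_1)=q(\mathbf c_u)\ \mathrel\Lambda\ q(\mathbf a_u)\ \mathrel\alpha\ q(\mathbf a_v)\ \mathrel\Lambda\ q(\mathbf c_v)=f'^{\,\mathbb A}(c_0,c_1).$$

Since $c_0\mathrel\beta c_1$ and $a_0\mathrel\beta a_1$, each of these four values of $q$ is $\beta$-related to $t^{\mathbb A}(c_0,\dots,c_0,y,\dots,y)$, with $y=c_0$ or $y=a_0$. By (3), that element is $c_0$. The two $\Lambda$-steps therefore lie in $\beta\cap\Lambda\subseteq\alpha$. Hence $f^{\mathbb A}(c_0,c_1)\mathrel\alpha f'^{\,\mathbb A}(c_0,c_1)$, and so $\xi(f)=\xi(f')$. □

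### 4.2 Reduction

*Proof (Theorem 4).* It is coNP-hard to decide whether a propositional formula $\Theta=T_1\vee\dots\vee T_m$ is a tautology, where each $T_j$ is a nonempty conjunction of literals in the variables $x_1,\dots,x_n$. By Lemma 1, it suffices to reduce this problem to $\mathsf{CUBE}(\mathbf B)$. For a literal $\ell$, let $x_\ell$ be its variable, and let $\varepsilon(\ell)$ be the value of $x_\ell$ that makes $\ell$ false. Put

$$\psi(x_1,\dots,x_n,z_0,z_m)=\exists z_1\dots\exists z_{m-1}\ \bigwedge_{j=1}^m\ \bigwedge_{\ell\in T_j}S_{\varepsilon(\ell)}(x_\ell,z_{j-1},z_j).$$

In $\mathbf C$, the $j$th group of atoms says that $T_j$ is true or $z_{j-1}=z_j$.

Suppose that $\Theta$ is a tautology. Given Boolean values for the free variables, choose a term $T_j$ that is true. Give $z_0,\dots,z_{j-1}$ the value of $z_0$, and give $z_j,\dots,z_m$ the value of $z_m$. This satisfies all atoms in $\mathbf C$, and hence in $\mathbf F$.

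Suppose that $\Theta$ is not a tautology. Take values for $x_1,\dots,x_n$ that falsify it, and set $z_0=0$ and $z_m=1$. Assume that this extends to an $F$-valued assignment $g$ that satisfies all atoms of $\psi$. Each $T_j$ contains a false literal $\ell$, and its atom gives

$$(\varepsilon(\ell),g(z_{j-1}),g(z_j))\in\langle S_{\varepsilon(\ell)}\rangle.$$

Lemma 3 then yields $0=\xi(g(z_0))=\xi(g(z_1))=\dots=\xi(g(z_m))=1$, a contradiction. So some Boolean tuple fails to satisfy $\psi$ in $\mathbf F$. □

## References

1. L. Barto. Finitely related algebras in congruence modular varieties have few subpowers. *J. Eur. Math. Soc.* 20(6):1439–1471, 2018.
2. L. Barto, J. Opršal, and M. Pinsker. The wonderland of reflections. *Israel J. Math.* 223:363–398, 2018.
3. V. G. Bodnarchuk, L. A. Kaluzhnin, V. N. Kotov, and B. A. Romov. Galois theory for Post algebras I, II. *Cybernetics* 5, 1969.
4. S. Bova, H. Chen, and M. Valeriote. On the expression complexity of equivalence and isomorphism of primitive positive formulas. *Theory Comput. Syst.* 50(2):329–353, 2012.
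5. S. Bova, H. Chen, and M. Valeriote. Generic expression hardness results for primitive positive formula comparison. *Inform. and Comput.* 222:108–120, 2013. Theorem numbers refer to arXiv:1205.5745.
6. A. Bulatov. A dichotomy theorem for nonuniform CSPs. *Proc. FOCS*, 2017. arXiv:1703.03021.
7. H. Chen. Quantified constraint satisfaction and the polynomially generated powers property. *Algebra Universalis* 65:213–241, 2011.
8. H. Chen, M. Valeriote, and Y. Yoshida. Testing assignments to constraint satisfaction problems. arXiv:1608.03017, 2016.
9. A. Day. A characterization of modularity for congruence lattices of algebras. *Canad. Math. Bull.* 12:167–173, 1969.
10. T. Dent, K. Kearnes, and Á. Szendrei. An easy test for congruence modularity. *Algebra Universalis* 67:375–392, 2012.
11. D. Geiger. Closed systems of functions and predicates. *Pacific J. Math.* 27:95–100, 1968.
12. H. P. Gumm. Geometrical methods in congruence modular algebras. *Mem. Amer. Math. Soc.* 45(286), 1983.
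13. D. Hobby and R. McKenzie. *The Structure of Finite Algebras.* Contemporary Mathematics 76, American Mathematical Society, 1988.
14. H. B. Hunt III, D. J. Rosenkrantz, and P. A. Bloniarz. On the computational complexity of algebra on lattices. *SIAM J. Comput.* 16(1):129–148, 1987.
15. M. Maróti and R. McKenzie. Existence theorems for weakly symmetric operations. *Algebra Universalis* 59:463–489, 2008.
16. J. B. Nation. Varieties whose congruences satisfy certain lattice identities. *Algebra Universalis* 4:78–88, 1974.
17. J. Opršal. Taylor's modularity conjecture and related problems for idempotent varieties. *Order* 35, 2018. arXiv:1602.08639.
18. L. Sequeira. *Maltsev Filters.* PhD thesis, University of Lisbon, 2001.
19. L. Stockmeyer. The polynomial-time hierarchy. *Theoret. Comput. Sci.* 3:1–22, 1976.
20. C. Wrathall. Complete sets and the polynomial-time hierarchy. *Theoret. Comput. Sci.* 3:23–33, 1976.
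21. D. Zhuk. A proof of the CSP dichotomy conjecture. *J. ACM* 67(5), Article 30, 2020.
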